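\documentclass[10pt,twocolumn,nofootinbib,aps,prl]{revtex4}

\usepackage{amsmath,amssymb,bm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}
\usepackage{times}

\newcommand{\vev}[1]{\left\langle #1 \right\rangle}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\ord}[1]{\mathcal{O}(#1)}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Hub}{\mathcal{H}}
\newcommand{\Vol}{\mathcal{V}}

\begin{document}

\title{Archimedean Lever Leptogenesis without Heavy Neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that leptogenesis from transient Yukawa couplings, originally proposed for $\sim 10$~TeV right-handed neutrinos, can succeed when these fermions have no Majorana mass at all. The couplings must then be {\it turned} in flavor space as well as lifted. The baryon asymmetry is proportional to a signed volume traced out by the couplings, with a coefficient that is independent of the Standard Model couplings at leading order. A single sub-eV scalar, displaced by the thermal Higgs population, supplies the required motion and can make up all of the dark matter. We obtain both abundances analytically. Neutrinos are Dirac particles, $B-L$ is exact, and no new particle heavier than an eV takes part.
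\end{abstract}

\maketitle

\begin{quote}
{\it Any solid lighter than a fluid will, if placed in the fluid, be so far immersed that the weight of the solid will be equal to the weight of the fluid displaced.}

-- Archimedes
\end{quote}

Neutrino masses, the baryon asymmetry of the Universe (BAU), and dark matter (DM) all call for fields beyond the Standard Model (SM), but none of them tells us how heavy those fields are. Leptogenesis \cite{Fukugita} addresses the first two with right-handed neutrinos (RHNs), whose masses in the simplest version exceed $\sim 10^9$~GeV \cite{DavidsonIbarra}. A resonance between nearly degenerate RHNs lowers this scale \cite{Resonant}, and it is natural to ask how far one can go without such a degeneracy.

Croon, Davoudiasl, and Houtz gave one answer with ``Archimedean Lever Leptogenesis" (ALL) \cite{ALL}. In their scenario, thermal DM displaces a light scalar, which briefly enlarges the RHN Yukawa couplings. Decays of non-degenerate RHNs near 10~TeV can then yield the BAU. The construction requires a primordial RHN population, a heavy mediator to produce it, and a dark Higgs sector. For a related use of varying couplings at higher masses, see Ref.~\cite{Knob}.

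Other mechanisms reach lower masses. With additional scalars, non-resonant decays work near or somewhat below a TeV; see, {\it e.g.}, Refs.~\cite{Racker,Alanne}. RHN oscillations \cite{ARS,AS} operate at the GeV scale, and with three RHNs they need no degeneracy \cite{DrewesGarbrecht,Abada}. Thermal lepton coherences have recently been argued to allow the same with two RHNs, though with increasing difficulty below a GeV, where the seesaw couplings become too small \cite{LiPilaftsis}. Dirac leptogenesis \cite{Dick} dispenses with Majorana masses. However, the realizations known to us take the asymmetry from other heavy particles, on or off shell \cite{Dick,Heeck,Blazek}, or from the charge of a rotating condensate \cite{Chakraborty,Berbig}.

We will show that the lever allows the RHN mass to be taken to zero, with no heavy particle or charged condensate put in its place. Massless RHNs oscillate in the plasma because of their thermal potentials. With constant couplings this has no effect, since the RHNs are produced in eigenstates of propagation. If the lever {\it turns} the Yukawa matrix, then production, propagation, and reabsorption occur in three different bases, and neutrinos and antineutrinos are reabsorbed at different rates. The RHN states can start out empty, and the lever is the only other new field. The oscillations it is left with on returning to the origin can be the DM.

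Several ingredients come from earlier work. The thermally displaced lever is that of Ref.~\cite{ALL} (see also Refs.~\cite{Batell,BatellHiggs}), and the storage of lepton number in RHNs is due to Refs.~\cite{ARS,Dick}. Matter effects supplied a CP-even phase for active leptons in Refs.~\cite{Hamada,Magic}. Interference between couplings at different times was used for the Weinberg operator in Ref.~\cite{Pascoli}, and distinct production and absorption couplings were used for massive singlets in Ref.~\cite{Shuve}. DM production in an inverse phase transition was proposed in Ref.~\cite{Inverse}. What we add is the asymmetry of massless RHNs for an arbitrary history of their couplings, the thermal coefficient that sets its size, and a solvable model in which it accounts for the BAU. We begin with the model.

\section{A Light Hidden Sector}

We add to the SM three RHNs $N$ and a real periodic scalar $\phi\equiv f\theta$. Majorana masses are forbidden by $B-L$. We also impose an approximate parity
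\beq
{\mathbb Z_2}:\quad \theta\to-\theta\,,\quad N\to -N\,.
\label{Z2}
\eeq
The Yukawa interaction is $-\mathcal L\supset \bar L\,Y(\theta)\tilde H N+\text{H.c.}$, and we keep the two lowest harmonics allowed by \eq{Z2},\footnote{We use the basis in which $N$ is canonically normalized and has no derivative couplings to $\theta$. The orientation of $Y(\theta)$ in flavor space is then physical.}
\beq
Y(\theta)=y+\sin\theta\,(a+b\cos\theta)\,.
\label{Y}
\eeq
Here $y$, $a$, and $b$ are complex matrices. Today $\vev{\theta}=0$, and $y\sim 10^{-13}$ is fixed by the Dirac mass matrix $y\,v_h/\sqrt2$, with $v_h\approx246$~GeV. We will need $a,b\sim10^{-8}$. This pattern is technically natural, since all three matrices break the chiral symmetry of $N$ and only $y$ breaks $\mathbb Z_2$. We neglect $y$ during leptogenesis.

For the scalar potential we take
\beq
U=m^2f^2(1-\cos\theta)-\zeta f^2\sin^2\!\theta\,H^\dagger H\,,
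\label{U}
\eeq
with $\zeta>0$. Near the origin, the second term is the quadratic Higgs portal of Ref.~\cite{ALL} with its sign reversed.\footnote{For the parameters below, loops of $N$ correct $U$ by $\sim \Tr(Y^\dagger Y)\Lambda^4/(16\pi^2)^2$, which is small for a cutoff $\Lambda\lesssim 10^5$~GeV. The Higgs loop generates a term $\sim\zeta f^2\Lambda^2\sin^2\theta/(8\pi^2)$, whose renormalized coefficient we set to zero. This is a tuning if $\Lambda$ exceeds a few TeV, although a milder one than that of the Higgs mass.}

We assume that inflation leaves $\theta$ homogeneous at a generic value $\theta_i$, and that reheating populates only the SM. There is no initial asymmetry.

\section{\boldmath Evolution of the Lever with Temperature}

In the radiation era the Hubble rate is $\Hub=T^2/M_0$, where $M_0\approx7.1\times10^{17}$~GeV for $g_*=106.75$ relativistic degrees of freedom. Well above the weak scale, $\vev{H^\dagger H}=c_HT^2$, with $c_H=1/6$ at leading order. Let us define
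\beq
T_c^2\equiv\frac{m^2}{2c_H\zeta}\,,\quad x\equiv\frac{T_c}{T}\,,\quad
\lambda\equiv\frac{m}{\Hub(T_c)}\,.
\eeq
The equation of motion $\ddot\theta+3\Hub\dot\theta+f^{-2}\partial_\theta U=0$ becomes
\beq
\frac{d^2\theta}{dx^2}+\frac2x\frac{d\theta}{dx}
+\lambda^2\sin\theta\,(x^2-\cos\theta)=0\,.
\label{eom}
\eeq
We work at $\lambda\gg1$ and, for simplicity, take the reheat temperature to lie above $\lambda T_c$ and well below $f$.

At high temperature the minima are at $\theta=\pm\pi/2$. The field starts to move at $x\sim1/\lambda$, and a small offset from a minimum decays as $\sin(\lambda x)/(\lambda x)$. Afterwards $\theta$ follows the minimum adiabatically,
\beq
\cos\theta=\begin{cases}x^2\,,&x<1\,,\\ 1\,,&x>1\,.\end{cases}
\label{track}
\eeq
The plasma thus holds the lever up at early times and lowers it to the origin at $T_c$. Adiabaticity fails only for $|x-1|\lesssim\lambda^{-2/3}$, to which we return when discussing DM. After electroweak symmetry breaking the scalar mass is
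\beq
m_\phi^2=m^2\left(1-\frac{v_h^2}{2c_HT_c^2}\right),
\eeq
so the origin remains stable for $T_c\gtrsim 0.5$~TeV.

The RHNs respond to the Hermitian matrix $h\equiv Y^\dagger Y$. Along \eq{track} it vanishes for $x>1$, while for $x<1$
\beq
h(x)=(1-x^4)\left(A_0+x^2A_1+x^4A_2\right),
\label{hx}
\eeq
where
\beq
A_0=a^\dagger a\,,\quad A_1=a^\dagger b+b^\dagger a\,,\quad A_2=b^\dagger b\,.
\eeq
This history is the same for either sign of $\theta$. The initial transient and the final oscillations change time integrals of $h$ only at $\ord{1/\lambda}$.

\section{Leptogenesis from a Turning Lever}

We will first find the asymmetry for an arbitrary history of $h$. Let $\tau\equiv M_0/T$, so that $d\tau=T\,dt$, and let $\rho$ be the flavor density matrix of RHNs with momentum $k$. For vanishing RHN masses and SM chemical potentials, the standard kinetic equation \cite{Hernandez,Ghiglieri} reads, at fixed $k/T$,
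\beq
\frac{d\rho}{d\tau}=-iV\,[h,\rho]-\frac{\gamma}{2}\,\{h,\rho-n_F\}\,.
\label{kin}
\eeq
Here $n_F(k)$ is the Fermi distribution. The real functions $V(k/T)$ and $\gamma(k/T)$ are defined by the retarded energy shift $(V-i\gamma/2)\,Th$ of an RHN in the plasma. The antiparticle matrix $\bar\rho$ obeys the same equation with $h\to h^*$. Equation~(\ref{kin}) applies to varying couplings provided they are constant on the microscopic time scales of the plasma. This holds very accurately here, since $\Hub/T\sim10^{-15}$ at $T\sim1$~TeV. We will justify dropping the chemical potentials shortly.

Let us write $\rho=n_F(1-X)$, with $X=1$ initially. Then
\beq
\frac{dX}{d\tau}=\mathcal D X\equiv-iV[h,X]-\frac\gamma2\{h,X\}\,.
\label{X}
\eeq
We iterate this equation using $\mathcal D1=-\gamma h$ and $\Tr\mathcal DX=-\gamma\Tr hX$, which gives
\beq
\begin{split}
\Tr(X-1)={}&-\gamma\!\int\!\Tr h_1+\gamma^2\!\iint\!\Tr h_2h_1\\
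&+\gamma^2\!\iiint\!\Tr(h_3\mathcal D_2h_1)+\ldots
\end{split}
\eeq
A subscript $i$ denotes evaluation at $\tau_i$, and the integrals are ordered as $\tau_1<\tau_2<\tau_3$. The first two terms are even under $h\to h^*$. The third contains
\beq
\Tr(h_3\mathcal D_2h_1)=-\gamma\re\Tr h_1h_2h_3-2V\im\Tr h_1h_2h_3\,,
\eeq
whose last term is odd. Hence, at leading order,
\beq
\Tr(\rho-\bar\rho)=4\,n_F\gamma^2V\,\Vol\,,
\label{mode}
\eeq
where
\beq
\Vol\equiv\int_{\tau_1<\tau_2<\tau_3}\!\!d^3\tau\;\im\Tr\left(h_1h_2h_3\right).
\label{Vol}
\eeq

We can now check the chemical potentials. The asymmetry in lepton flavor $\alpha$ is sourced by $\gamma\,[Y(\rho-\bar\rho^T)Y^\dagger]_{\alpha\alpha}$ \cite{Hernandez}. The matrix $\bar\rho^T$ obeys \eq{kin} with $V\to-V$, so $\rho-\bar\rho^T$ begins with the commutator $[h_2,h_1]$. All SM chemical potentials are therefore $\ord{Y^6}$. They enter the kinetic equations multiplied by two more powers of $Y$, and cannot affect \eq{mode}. If the matrices $h(\tau)$ all commute, then $\rho=\bar\rho^T$ to all orders. A lever that only rescales the couplings thus gives no asymmetry for massless RHNs.

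Since $B-L$ is conserved, the SM plasma carries $n_{B-L}=n_N-n_{\bar N}$, and sphalerons set $n_B=(28/79)\,n_{B-L}$ \cite{Harvey}. Once the lever is down, $y$ is far too small to return the stored charge before sphalerons freeze out \cite{Dick}. Dividing by the entropy density $s$, we find
\beq
\frac{n_B}{s}=\frac{28}{79}\,\frac{90\,C}{\pi^2g_*}\,\Vol\,,\quad
C\equiv\int\!\frac{d^3k}{(2\pi T)^3}\,n_F\gamma^2V\,.
\label{master}
\eeq
All dependence on the hidden sector is in $\Vol$, while $C$ is a property of the SM plasma.

When only two RHNs participate, we can bound the higher orders in \eq{X}. Let us set $K\equiv\int d\tau\Tr h$ and
\beq
h=\tfrac12(\Tr h+\bm h\cdot\bm\sigma)\,,\quad
X=e^{-\gamma K/2}(X_0+\bm X\cdot\bm\sigma)\,,
\eeq
where $|\bm h|\le\Tr h$ because $h$ is positive. Then
\beq
\frac{dX_0}{d\tau}=-\frac\gamma2\,\bm h\cdot\bm X\,,\quad
\frac{d\bm X}{d\tau}=-\frac\gamma2X_0\,\bm h+V\,\bm h\times\bm X\,.
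\eeq
This is a boost along $\bm h$ together with a rotation about it. The two act in orthogonal planes, so the generator has Euclidean norm $\omega|\bm h|$, with $\omega\equiv\max(\gamma/2,|V|)$.

The asymmetry comes from the part of $X_0$ that is odd in $V$. Each term in the iterative solution for $X_0$ begins and ends with a boost and contains an even number of boosts. Only odd orders $n$ therefore contribute. We take half the difference between the products of the $n-2$ inner generators at $\pm V$, and telescope it into $n-2$ terms, each with one explicit rotation. The $n$th order is then bounded by
\beq
\frac{\gamma^2}{4}\,(n-2)\,|V|\,\omega^{n-3}\,\frac{K^n}{n!}\,.
\eeq
Summing over odd $n\ge5$, with $(n-2)/n!\le1/[40\,(n-5)!]$, gives the all-orders form of \eq{mode},
\beq
\begin{split}
\Tr(\rho-\bar\rho)&=4\,n_F\gamma^2V\,e^{-\gamma K/2}\,(\Vol+R)\,,\\
|R|&\le\frac{K^3}{160}\,(\omega K)^2\cosh\omega K\,.
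\end{split}
\label{bound}
\eeq
In this case we also have $\im\Tr h_1h_2h_3=\frac14\,\bm h_1\cdot(\bm h_2\times\bm h_3)$. Up to normalization, $\Vol$ is then the signed volume \cite{Diehl} of the space curve $\int^\tau\bm h\,d\tau'$, which the BAU measures.

Let us now evaluate $\Vol$ for \eq{hx}, with any number of RHNs. On Hermitian matrices, $\im\Tr h_1h_2h_3$ is trilinear and totally antisymmetric. It therefore equals the CP-odd invariant
\beq
J\equiv\im\Tr(A_0A_1A_2)
\eeq
times the determinant with rows $(1-x_i^4,\;x_i^2-x_i^6,\;x_i^4-x_i^8)$. The ordered integral of $x_1^{p-1}x_2^{q-1}x_3^{r-1}$ over the unit interval is $1/[p(p+q)(p+q+r)]$. Antisymmetrizing in the exponents turns this into
\beq
D_{pqr}=\frac{(q-p)(r-p)(r-q)}{pqr\,(p+q)(p+r)(q+r)}\,.
\eeq
Our determinant thus integrates to
\beq
\begin{split}
&D_{135}-D_{139}+D_{157}+D_{179}-D_{359}-D_{579}\\
&\quad=\tfrac1{180}-\tfrac1{135}+\tfrac1{420}+\tfrac1{840}-\tfrac1{3780}-\tfrac1{52920}\,,
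\end{split}
\eeq
and with $\tau=xM_0/T_c$ we obtain
\beq
\Vol=\frac{19}{13230}\left(\frac{M_0}{T_c}\right)^3J\,.
\label{Volresult}
\eeq

\section{Soft Neutrinos and the Size of the Asymmetry}

It remains to compute $C$. For $k\sim T$ one has $V=T/(8k)$, and the thermal average of the rate is $\vev{\gamma}\approx0.011$ \cite{Hernandez}. Replacing $\gamma$ and $V$ by their averages, as is often done, would give $C\approx6\times10^{-7}$. This is not adequate here, because $\gamma^2V$ grows so quickly at small $k$ that the integral is dominated by $k\sim g^2T$. We use $g^2$ for a generic squared gauge or top Yukawa coupling, or the Higgs quartic coupling $\lambda_H$. We will compute $C$ at leading order in $g$.

Such soft RHNs still have $k\gg|Y|T$ and lie on the light cone. They scatter forward off leptons and Higgs bosons of momentum $p\sim T$. The asymptotic thermal masses of these particles \cite{Besak} differ by
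\beq
\delta\equiv\frac{m_H^2-m_L^2}{T^2}=\frac{y_t^2}{4}+\frac{\lambda_H}{2}\approx0.2\,,
\eeq
and $\delta\,T^2$ is comparable to $S\equiv2k\cdot p$. Summing the direct and crossed amplitudes over both doublets, with $n_F(p)+n_{\rm Bose}(p)=1/\sinh(p/T)$, gives
\beq
\begin{split}
V-\frac{i\gamma}{2}={}&\frac1{kT}\int\!\frac{d^3p}{(2\pi)^3\,2p\,\sinh(p/T)}\\
&\times\left[\frac{S}{S-\delta\,T^2+i0}+\frac{S}{S+\delta\,T^2}\right].
\end{split}
\label{self}
\eeq
For $\delta\to0$ this reproduces $V=T/(8k)$. The pole describes thermal Higgs decay and its inverse. A similar resummation of mass differences underlies the ultrasoft fermion modes of Ref.~\cite{Hidaka}.

One may worry that the damping rates of $L$ and $H$, which are also of order $g^2T$, belong in the denominators. They do not, because $N$ is a gauge singlet and the hard particle keeps its gauge charges when it converts between $H$ and $L$. In the multiple-scattering equation of Refs.~\cite{Anisimov,Besak}, self-energy and ladder terms accordingly appear only through the change of the amplitude under a transverse kick $\sim gT$. For $k\sim g^2T$, the amplitude in \eq{self} varies on the scale $p_\perp\sim T$. After averaging over the direction of the kick, the net rate is $\sim g^2T\,(gT/T)^2$, a relative correction of order $g^2$ up to logarithms. Hard collisions are suppressed in the same way, and loop momenta $p\sim gT$ give corrections of order $g$.

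The angular integral in \eq{self} is elementary, since $S$ is uniformly distributed on $[0,4kp]$. In terms of $q\equiv\delta\,T/(4k)$ we find
\beq
\gamma=\frac{2q^2\ell(q)}{\pi\delta}\,,\quad V=\frac{q\,w(q)}{\pi^2\delta}\,,
\label{gammaV}
\eeq
where $\ell(q)\equiv\ln\coth(q/2)$ and
\beq
w(q)\equiv\frac{\pi^2}{2}-q\int_0^\infty\!\frac{dp}{\sinh p}\,\ln\left|\frac{p+q}{p-q}\right|.
\eeq
We insert these into \eq{master} and set $n_F=1/2$, as appropriate for $k\ll T$. All powers of $\delta$ cancel, leaving
\beq
C=\frac{I}{64\pi^6}\,,\quad I\equiv\int_0^\infty\!dq\;q\,\ell^2(q)\,w(q)\,.
\label{C}
\eeq
The integral converges at both ends, and momenta $k\sim T$ add only $\ord{g^4}$, up to logarithms. At leading order, $C$ is a pure number.

The function $w$ changes sign, so we must check that $I$ does not vanish. We use
\beq
\begin{split}
\ln\left|\frac{p+q}{p-q}\right|&=2\int_0^\infty\frac{du}{u}\,\sin pu\,\sin qu\,,\\
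\int_0^\infty dp\,\frac{\sin pu}{\sinh p}&=\frac\pi2\tanh\frac{\pi u}{2}\,,
\end{split}
\eeq
to write, with $\psi(u)\equiv u^{-1}\tanh(\pi u/2)$,
\beq
\begin{split}
w&=\frac{\pi^2}{2}-\pi q\int_0^\infty\! du\,\psi(u)\sin qu\\
&=\frac{\pi^2}{2}(1-q)+2\pi q\int_0^\infty\!\frac{du}{u}\,\frac{\sin qu}{e^{\pi u}+1}\,.
\end{split}
\label{w}
\eeq
For positive argument, the sine lies between its Taylor polynomials of third and fifth degree. The second line of \eq{w} then implies
\beq
0\le I-I_0\le\frac{3\zeta_5}{8\pi^4}\,\mu_7\,,
\eeq
where $\zeta_n$ denotes the Riemann zeta function, $\mu_j\equiv\int_0^\infty dq\,q^j\ell^2$, and
\beq
I_0=\frac{\pi^2}{2}(\mu_1-\mu_2)+2\mu_3\ln2-\frac{\zeta_3}{2\pi^2}\,\mu_5\,.
\eeq
With $O_n\equiv1+\frac13+\dots+\frac1{2n-1}$, we have $\ell^2=4\sum_nO_ne^{-2nq}/n$, and hence
\beq
\mu_j=2^{1-j}\,j!\sum_{n\ge1}\frac{O_n}{n^{j+2}}\,.
\eeq
For $j=1,2,3,5,7$ these sums give $1.2982$, $1.1156$, $1.5761$, $7.584$, and $78.96$. We conclude that
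\beq
2.62<I<2.94\,,\quad C\approx4.5\times10^{-5}\,.
\eeq
This is about 70 times the momentum-averaged value, and has the same sign.

Combining Eqs.~(\ref{master}), (\ref{Volresult}), and (\ref{C}), we arrive at our main result,
\beq
\frac{n_B}{s}\approx1.4\times10^{-6}\,\Vol\approx2\times10^{-9}\left(\frac{M_0}{T_c}\right)^3J\,.
\label{main}
\eeq

It is enough for the lever to couple one lepton doublet to two RHNs. Then $a$ and $b$ are row vectors, and
\beq
J=\im(ba^\dagger)\left(|a|^2|b|^2-|ba^\dagger|^2\right).
\eeq
As a benchmark, let us take
\beq
a=y_0\,(1,\,0)\,,\quad b=y_0\,(-2+i,\,2)\,.
\label{bench}
\eeq
This gives $J=4y_0^6$, $K=(88/105)\,y_0^2M_0/T_c$, and $\Vol\approx0.0098\,K^3$. The observed $n_B/s\approx8.7\times10^{-11}$ \cite{Planck} is obtained for
\beq
y_0\approx1.8\times10^{-8}\left(\frac{T_c}{\text{TeV}}\right)^{1/2},\quad\text{(Observed BAU)}
\label{y0}
\eeq
which corresponds to $K\approx0.19$ for any $T_c$.

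Let us check the expansion in $Y$ at this point. We integrate the first line of \eq{w} by parts and use that $\psi$ decreases from $\pi/2$ to zero, which shows that $|w|\le\pi^2/2$. Since also $q\ell\le1$, \eq{gammaV} implies $\omega\le q/(2\delta)$. Most of $I$ accumulates at $q\le1$, where \eq{bound} gives
\beq
|R|<0.17\,q^2\,\Vol\,,\quad \gamma K/2<0.24\,.
\eeq
Larger $q$ are cut off by $\ell^2\simeq4e^{-2q}$, which falls much faster than the bound on $R$ grows. Higher orders in \eq{kin} are thus a modest correction. Washout through the SM chemical potentials is of relative size $\vev{\gamma}K\sim2\times10^{-3}$.

The main uncertainty is in $C$. We have not computed its $\ord{g}$ corrections, and at physical couplings they could plausibly amount to a factor of a few. The required coupling is insensitive to this, since $y_0\propto C^{-1/6}$. A factor of 3 in $C$ moves $y_0$ by 20\%, and even the momentum-averaged value of $C$ would only double it.

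\section{The Lever as Dark Matter}

The effective mass of $\theta$ vanishes at $T_c$, so the field cannot follow \eq{track} all the way to the origin and is left oscillating. This is an inverse phase transition of the kind studied in Ref.~\cite{Inverse}. For $\lambda\gg1$ we can find the abundance in closed form. Let us define
\beq
z\equiv(2\lambda^2)^{1/3}(x-1)\,,\quad\theta\equiv\sqrt8\,(2\lambda^2)^{-1/6}\chi\,.
\eeq
Up to terms of relative order $\lambda^{-2/3}$, \eq{eom} reduces to the second Painlev\'e equation,
\beq
\frac{d^2\chi}{dz^2}+z\chi+2\chi^3=0\,.
\eeq

Its connection formulas are known \cite{ItsKapaev}, and were applied to slow passage through a transition in, {\it e.g.}, Ref.~\cite{Itin}. For $z\to-\infty$, a generic real solution oscillates about $\pm\sqrt{|z|/2}$ with amplitude $r\,|2z|^{-1/4}$. For $z\to+\infty$, it oscillates about zero with amplitude $d\,z^{-1/4}$. The two amplitudes are related by
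\beq
e^{\pi r^2}=\frac{1+|P|^2}{2\,|\im P|}\,,\quad|P|^2=e^{\pi d^2}-1\,,
\eeq
where $\arg P$ depends on the phase of the final oscillation. The tracking solution has $r=0$. This forces $P=\pm i$, and hence $d^2=(\ln2)/\pi$. The remnant of the initial offset has $r=\ord{\lambda^{-1/2}}$ and changes $d^2$ at the same order.

Just after the transition the oscillation frequency is $\Omega=m\sqrt{2(x-1)}$. For an amplitude $\theta_0$, the number density of $\phi$ quanta is
\beq
n_\phi=\frac12\,\Omega f^2\theta_0^2=\frac{4\ln2}{\pi}\,f^2\,\Hub(T_c)\,.
\eeq
The subsequent evolution is adiabatic, so $n_\phi/s$ is conserved. Requiring $m_\phi n_\phi/s\approx0.44$~eV \cite{Planck} yields
\beq
f\approx1.8\times10^{11}~\text{GeV}\left(\frac{T_c}{\text{TeV}}\,\frac{0.5~\text{eV}}{m_\phi}\right)^{1/2}\!.\quad\text{(DM)}
\label{f}
\eeq
Like the BAU, the DM abundance is independent of $\theta_i$ as $\lambda\to\infty$.

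For $T_c=1$~TeV and $m_\phi=0.5$~eV we have $\lambda\approx400$ and $\zeta\approx10^{-24}$. The scalar is then far from thermal equilibrium. Its energy density $m^2f^2\sim(10~\text{GeV})^4$ is negligible at $T_c$, as is the shift $\zeta f^2\sim0.03~\text{GeV}^2$ in the Higgs mass parameter. The Yukawa couplings add a thermal potential $\lesssim y_0^2T^4$, which we omitted from \eq{eom}. In units of $\Hub^2$, the associated squared mass is $\lesssim y_0^2M_0^2/f^2\approx5\times10^{-3}$ at all temperatures, so the omission is consistent.

\section{Phenomenology}

Since $B-L$ is exact, an observation of neutrinoless double beta decay would exclude the model. The RHNs reach only a fraction $\sim\vev{\gamma}K$ of the abundance of one thermal species. A thermal species decoupling above the weak scale would contribute $0.047$ to the effective number of neutrinos, so here
\beq
\Delta N_{\rm eff}\lesssim10^{-4}\,.
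\eeq
This distinguishes our scenario from versions of Dirac leptogenesis that leave observable dark radiation \cite{Heeck}. The invariant $J$ does not involve $y$, so the neutrino masses and mixing parameters are not restricted. Linear couplings of $\phi$ to charged matter violate \eq{Z2} and are proportional to $y$. The long-range force that constrains the benchmark of Ref.~\cite{ALL} is therefore negligible.

The couplings that generate the BAU do, however, allow the DM to decay into neutrinos. Expanding \eq{Y} about the origin, for $m_\phi\gg m_\nu$, gives
\beq
\Gamma(\phi\to\nu\bar\nu)=\Tr\!\left[(a+b)^\dagger(a+b)\right]\frac{v_h^2\,m_\phi}{16\pi f^2}\,.
\eeq
By Eqs.~(\ref{y0}) and (\ref{f}), both $y_0^2$ and $f^2$ are proportional to $T_c$, which drops out. For the texture in \eq{bench} the trace is $6y_0^2$, and the two abundances fix the lifetime,
\beq
\Gamma^{-1}\approx600~\text{Gyr}\left(\frac{0.5~\text{eV}}{m_\phi}\right)^2.
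\eeq
Cosmological data require $\Gamma^{-1}\gtrsim250$~Gyr for DM decaying into radiation \cite{Simon}. This limit is only indicative here, since the neutrinos are mildly relativistic. Taken at face value, it implies
\beq
m_\phi\lesssim0.8~\text{eV}\,.\quad\text{(DM Lifetime)}
\eeq
The adiabatic regime, say $\lambda\gtrsim10^2$, then corresponds to $0.5~\text{TeV}\lesssim T_c\lesssim2$~TeV. Improved limits on decaying DM would test the upper end of the mass range. These numbers depend on the texture of $a$ and $b$, and the lifetime bound relaxes if $\phi$ is only part of the DM.

\section{Summary and Conclusions}

We have shown that leptogenesis by a lever does not need heavy neutrinos. If the transient Yukawa couplings turn in flavor space, thermal potentials take over the role of mass splittings, and the 10~TeV Majorana fermions of ALL can be replaced by the right-handed components of ordinary Dirac neutrinos. The primordial RHN population, its mediator, and the dark Higgs sector are no longer required.

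For any history of sufficiently weak couplings, the asymmetry is given by \eq{master}. That formula and the remainder bound in \eq{bound} follow directly from the standard kinetic equations. The thermal coefficient is dominated by soft neutrinos, and we have computed it at leading order in the SM couplings. A precise prediction will require its higher-order corrections.

In our example, the thermal Higgs population lifts the lever and releases it near a TeV. The volume traced out on the way down sets the BAU, and the oscillation left at the bottom is the DM. Neutrino masses and both abundances are then accounted for by new particles that are all lighter than an eV.

\end{document}
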